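# A short proof that the six-vertex height function converges to the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the height function of the six-vertex model with $a=b=1$ and $1<c\le2$ converges to the Gaussian free field with variance multiplier $1/\arcsin(c/2)$. The only facts imported about the model are the annulus circuit estimate and the Bethe formula for the free energy.

## 1. Introduction

Identify the faces of the square lattice with $\mathbb Z^2$ and call them *sites*. A height function $h$ changes by $\pm1$ between neighbours and is even on even sites. Each unit square of sites has an even diagonal $e$ and an odd diagonal $e^*$. At least one of them is *level*, meaning that $h$ agrees at its ends. The square has weight $c$ if both are level, and weight $1$ otherwise.

Consider the increments on the $M\times L$ torus, conditioned on zero vertical winding. The plane state $\mathbb P$ is their limit law as $M\to\infty$ and then $L\to\infty$, with $L$ even.

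Put $h_\delta(x)=h(\lfloor x/\delta\rfloor)$ and $G(x,y)=-\frac1{2\pi}\log|x-y|$. A *test measure* is a compactly supported finite signed measure $\varphi$ of mass zero with $\iint|G|\,d|\varphi|\,d|\varphi|<\infty$. Write $\mathcal E(\varphi)=\iint G\,d\varphi\,d\varphi$ and $h_\delta(\varphi)=\int h_\delta\,d\varphi$.

**Theorem.** *Let $1<c\le 2$, $\gamma=\arccos(1-c^2/2)=2\arcsin(c/2)$ and $\sigma^2=2/\gamma$. Then $\mathbb P$ exists, and the following hold as $\delta\to0$.*

1. *Uniformly on compact sets of tuples of pairwise disjoint pairs $\{u_i,u_i'\}$,*
$$\mathbb E\prod_{i=1}^k\big(h_\delta(u_i')-h_\delta(u_i)\big)\to\sigma^k\sum_{\text{pairings}}\prod_{\{i,j\}}\big(G(u_i,u_j)+G(u_i',u_j')-G(u_i,u_j')-G(u_i',u_j)\big).$$
2. *For test measures $\varphi$, the variables $h_\delta(\varphi)$ converge jointly in law to centred Gaussians of variance $\sigma^2\mathcal E(\varphi)$.*
3. *For bounded open $U$ and $-1<\alpha<0$, the field $h_\delta$ modulo constants converges in law to $\sigma$ times the Gaussian free field (GFF) in $\mathcal C^\alpha(U)$, $\mathcal B^\alpha_{p,q}(U)$ and $W^{\alpha,p}(U)$, for $1\le p<\infty$ and $1\le q\le\infty$.*

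### Previous proofs

Duminil-Copin, Kozlowski, Lammers and Manolescu [DKLM, Theorem 2.8] proved this for $\sqrt3\le c\le2$. They use the rotational invariance of FK percolation [DKKMO], a regularity theory for correlations, and a long large-deviation argument to identify $\sigma$.

OpenAI [OA1] extended the theorem to $0<c\le2$ by an asymptotic analysis of algebraic Bethe ansatz determinants. For $c\ge1$ that proof takes the value of $\sigma$ from the large-deviation theorem of [DKLM]. At $c=2$ it also uses [DKKMO] and the remaining argument of [DKLM].

### What is new

The proof is new; the statement is not. We use no result of [DKLM], [OA1] or [DKKMO]. There are three main simplifications.

* Existence, scale invariance and rotational invariance of the limiting covariance all follow from one concavity argument (§3).
* Moment bounds come from classical Gaussian domination across diagonal mirrors (Lemma 7).
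* The harder half of the identification of $\sigma$, the "curly bound" of [DKLM], is replaced by a trace inequality and a law of large numbers (§5).

We do not treat $c\le1$, or the anisotropic corollary in [DKLM].

Several ideas are borrowed. Reflection positivity in several directions was used to obtain rotational invariance in [OA2], by an angular sum rule on the triangular lattice, and in [Q], in three dimensions. The translation and collision arguments of §4 adapt [DKLM]; see also [K, OA2]. The bond representation and its FKG inequality come from [L, LO, GL]. Section 6 follows the outline of the "straight bound" of [DKLM], without arm exponents.

### The two inputs

Both inputs are published, and both are also used in [DKLM]. Write $B(x,r)=x+[-r,r]^2$ and $B_r=B(0,r)$.

**Input A** [DKMO, Theorem 1.4]. *For all $k,\ell>0$ there is $p>0$ such that the following holds for large $r$. In any domain containing $B_{2r}$, with boundary heights in $[-\ell,\ell]$, there is with probability at least $p$ a circuit of neighbouring sites in $B_{2r}$ which surrounds $B_r$ and on which $h\ge k$.*

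Let $\Lambda_L(w)$ be the top eigenvalue of the transfer matrix on a ring of even length $L$ with height winding $w$. It is standard [S] that $L^{-1}\log\Lambda_L(w)\to f(s)$ when $w/L\to s$, where $f$ is even, concave and continuous.

Put $\zeta=\pi-\gamma\in[0,2\pi/3)$. For $\zeta>0$ define
$$b=\frac\pi\zeta,\qquad \mathcal L(\lambda)=\log\Big|\frac{\sinh(\lambda-i\zeta)}{\sinh\lambda}\Big|,\qquad 1-\widehat R(k)=\frac{\sinh(\pi k/2)}{2\sinh(\gamma k/2)\cosh(\zeta k/2)}.$$
For $\zeta=0$ take instead $\pi$, $\log|(\lambda-i)/\lambda|$ and $(1+e^{-|k|})^{-1}$. The kernel $R$ is smooth, even and of constant sign. With $\kappa=1-\int R=\pi/(2\gamma)$, we have $\|R\|_1=|1-\kappa|\le\frac12$.

**Input B** [DKKMT, §1.4 and §7]. *Let $\rho_q-R*(\rho_q1_{|\lambda|>q})=\rho_\infty:=b/(2\pi\cosh b\lambda)$. Then $f(s)=\int_{-q}^q\mathcal L\rho_q$, where $q\in(0,\infty]$ is determined by $\int_{-q}^q\rho_q=(1-s)/2$, and $q\to\infty$ as $s\downarrow0$.*

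Sections 3 and 4 prove the theorem with $\sigma^2$ replaced by some constant $D\ge0$. Sections 5 and 6 show that $D=\sigma^2$. Constants $C$ and $\beta>0$ may change from line to line.

## 2. Preliminaries

### 2.1 The pressure

Let $\Pi(t)=\max_s(f(s)+ts)$. The following expansion is classical [SYY].

**Lemma 1.** $\Pi(t)=\Pi(0)+\sigma^2t^2/2+o(t^2)$.

*Proof.* By concavity it suffices to show that $f(0)-f(s)\sim\gamma s^2/4$.

Let $\rho^{\rm o}=\rho_q1_{|\lambda|>q}$, so that $\rho_\infty-\rho_q1_{|\lambda|\le q}=\rho^{\rm o}-R*\rho^{\rm o}$. Both $\mathcal L-R*\mathcal L$ and $\log\coth(b|\lambda|/2)$ have Fourier transform $\frac\pi k\tanh\frac{\pi k}{2b}$. Hence
$$s=2\kappa\int\rho^{\rm o},\qquad f(0)-f(s)=\int\rho^{\rm o}(\lambda)\log\coth(b|\lambda|/2)\,d\lambda .$$

Let $\mathcal R$ be convolution by $R$ on $\mathbb R_+$, and put $e(x)=e^{-bx}$. Let $u,v,z$ be the images of $e,R,1$ under $(1-\mathcal R)^{-1}$. Since $\|R\|_1<1$, we have $\frac\pi b e^{bq}\rho_q(q+\cdot)\to u$ in $L^1(\mathbb R_+)$. Therefore
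$$\frac{f(0)-f(s)}{s^2}\to\frac{\pi\langle e,u\rangle}{4\kappa^2b\,(\int u)^2}.$$

Differentiating the equations for $z$ and $u$ gives $z'=z(0)v$ and $u'+bu=u(0)v$. Symmetry of $\mathcal R$ gives $z(0)=1+\int v$ and $u(0)=1+\langle e,v\rangle$. Integrate the first identity, and test the second against $1$ and $e$. This gives
$$z(0)^2=z(\infty)=1/\kappa,\qquad b\int u=u(0)z(0),\qquad 2b\langle e,u\rangle=u(0)^2 .$$
Here $\langle e,u\rangle>0$ because $\|\mathcal R\|_{L^2}<1$. The limit is therefore $\pi/(8\kappa)=\gamma/4$. ∎

Our tori are rectangular with even period vectors. They are *axial* or *diagonal* according to the directions of their sides. From now on, heights on a torus $\mathbb T$ take values in $\mathbb Z/8\mathbb Z$. The partition function $Z(\mathbb T)$ counts both parity conventions. Fixing the parity, as we do for the measure $\mathbb P_{\mathbb T}$, does not affect the increments.

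On the axial $M\times L$ torus, give each horizontal increment $\pm1$ the extra weight $e^{\pm t}$. The partition function becomes
$$Z_{M,L}(t)=\operatorname{Tr}T_{L,t}^M=\operatorname{Tr}V_{M,t}^L,$$
where $T$ and $V$ are the column and row transfer matrices. The matrix $V_{M,t}$ is symmetric, $T_{L,t}^{\mathsf T}=T_{L,-t}$, and $T_{L,0}=V_{L,0}$. Let $Z^{\rm free}_{M,L}(t)$ be the analogous sum on a rectangle with free boundary. Write $\operatorname{spr}$ for spectral radius.

**Lemma 2.** *For $|t|\le1$ and even $L,M$,*
$$\operatorname{spr}T_{L,t}\ge e^{L\Pi(t)},\qquad Z_{M,L}(0)\ge e^{ML\Pi(0)},\qquad\limsup_{M\to\infty}\frac{\log Z^{\rm free}_{M,L}(t)}{ML}\le\Pi(t)+\frac CL .$$

*Proof.* The top eigenvalue of $V_{M,t}$ is $\lambda=\max_{w\in8\mathbb Z}\Lambda_M(w)e^{tw}=e^{M\Pi(t)+o(M)}$, and $\lambda^L\le Z_{M,L}(t)\le8\cdot2^M\lambda^L$. Letting $M\to\infty$ gives
$$e^{L\Pi(t)}\le\operatorname{spr}T_{L,t}\le2e^{L\Pi(t)}.$$
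This proves the first two claims.

The transfer matrix $V$ for non-periodic rows is also symmetric. Hence $Z^{\rm free}_{M,L}(t)\le e^{CM}\operatorname{Tr}V^L=e^{CM}\langle1,T_{L,t}^{M-1}1\rangle$, which proves the third. ∎

### 2.2 Bonds, circuits and mixing

An *edge* is an even diagonal. Declare $e$ *open* if $e^*$ is not level, and closed if $e$ is not level. If both are level, declare $e$ open independently with probability $1/c$. Let $\omega$ be the set of open edges.

Give each even site the *colour* $\chi=\cos(\pi h/2)\in\{\pm\}$, and split $\omega=\omega^+\cup\omega^-$ by colour.

In the joint law of $(h,\omega)$, an open edge has weight $1$ whatever the heights at the ends of $e^*$. Thus an open circuit decouples its two sides, given its height.

A *domain* $\Omega$ is the closed region bounded by a simple contractible circuit of edges. Let $\mathbb P^+_\Omega$ and $\mathbb P^-_\Omega$ be the laws inside $\Omega$ given that $\partial\Omega$ is open at height $0$ and $2$ respectively. We use two elementary facts.

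* **(R)** Reflecting $h$ inside an open circuit about the height of that circuit preserves the weight and $(\chi,\omega)$.
* **(I)** Let $a$ be even and larger than the boundary height. A site with $h>a$, or a path on which $h\ge a+2$, is surrounded by an open circuit of height $a$.

For (I), give each odd site the diamond spanned by its four neighbours. The site or path lies in the interior of the union of the diamonds with $h>a$. The boundary of that union is open at height $a$. Paths here use nearest-neighbour steps or edges.

**Lemma 3 (FKG).** *Under $\mathbb P_{\mathbb T}$, the triple $(\chi,\omega^+,-\omega^-)$ is positively associated. This remains true given $\chi$ on a set of sites and $\omega$ on some edges between them.*

*Proof* (after [LO, GL]). On odd sites put $\tau^+=\operatorname{sgn}\sin(\pi h/4)$ and $\tau^-=\operatorname{sgn}\cos(\pi h/4)$. Then $(\chi,\tau^+,\tau^-)$ encodes $h$.

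Given $\chi$, the fields $\tau^\pm$ are independent ferromagnetic Ising models. A change of $\tau^\pm$ along $e^*$ has weight $a^\pm_e=1/c$ if both ends of $e$ have colour $\pm$, and weight $a_e^\pm=0$ otherwise. Moreover $\omega^\pm$ is the dual of the FK representation of $\tau^\pm$. Conditioning an edge of colour $\pm$ to be open or closed sets $a_e^\pm$ to $1$ or $0$.

The weight of $\chi$ is $c^{\#\{\text{monochromatic edges}\}}\,\mathcal Z(a^+)\mathcal Z(a^-)$, where $\mathcal Z$ is the Ising partition function. The function $\log\mathcal Z$ is increasing, and it is supermodular by Griffiths' second inequality. Also
$$a^+(\chi\wedge\chi')=a^+(\chi)\wedge a^+(\chi'),\qquad a^+(\chi\vee\chi')\ge a^+(\chi)\vee a^+(\chi'),$$
and symmetrically for $a^-$. So $\chi$ satisfies the FKG lattice condition.

Given $\chi$, the configurations $\omega^+$ and $-\omega^-$ are independent, positively associated, and stochastically increasing in $\chi$. The lemma follows. ∎

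**Lemma 4.** *There is $p_0>0$ such that, for large $r$ and given $(\chi,\omega)$ outside $B(x,4r)$, the annulus $B(x,3r)\setminus B(x,r)$ contains a surrounding $\omega^+$ circuit with probability at least $p_0$. The same holds for $\omega^-$.*

*Proof.* By Lemma 3, we may condition further on a circuit just inside $\partial B(x,3r)$ lying in $\omega^-$, say at height $2$. Input A gives a circuit with $h\ge6$ with probability at least $p_0$. Apply (I) with $a=4$. The shift $h\mapsto h+2$ exchanges the colours. ∎

These circuits can be glued by FKG. Thus a rectangle, or a straight circle around a torus, of length $\ell$ is followed within distance $w$ by an $\omega^+$ circuit with probability at least $p_0^{C\ell/w}$, for large $w\le\ell$.

**Lemma 5 (mixing).** *The measures $\mathbb P_{\mathbb T}$ and $\mathbb P^+_\Omega$ converge to a common limit, whose increments have law $\mathbb P$. If $\mathbb T$ or $\Omega$ contains $B_R$, the total variation distance to the limit for $(h \bmod 4,\omega)$ on $B_r$ is at most $C(r/R)^\beta$.*

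*Moreover, suppose $F$ depends on the increments in $B_r$ and $F'$ on those outside $B_R$. Then, under $\mathbb P$ or on such a torus,*
$$|\operatorname{Cov}(F,F')|\le C(r/R)^\beta\|F\|_4\|F'\|_4.\tag{1}$$

*Proof.* Let $A$ be the event that some given edges outside $B_R$ lie in $\omega^+$. By Lemma 4, there is an innermost $\omega^+$ circuit $\Sigma$ in $B_R$ around $B_r$, except with probability $C(r/R)^\beta$. Given $\Sigma$ and its inside, the probability of $A$ is $\mathbb P_{\mathbb T}(A\mid\Sigma\subset\omega^+)\ge\mathbb P_{\mathbb T}(A)$. So every event $E$ in $B_r$ satisfies
$$\mathbb P_{\mathbb T}(E\mid A)\ge\mathbb P_{\mathbb T}(E)-C(r/R)^\beta .$$
Taking $A=\{\partial\Omega\subset\omega^+\}$ gives the convergence and its rate.

Next let $A$ require a fixed vertical circuit of the $M\times L$ torus, at distance $M/2$ from the origin, to lie in $\omega^+$. This forces zero vertical winding. By Perron–Frobenius, the increments under $\mathbb P_{\mathbb T}(\cdot\mid A)$ have the same limit as on the balanced torus when $M\to\infty$. Letting $L\to\infty$ shows that $\mathbb P$ exists and is our limit.

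For (1), condition on the outermost $\omega^+$ circuit in $B_R$ around $B_{\sqrt{rR}}$ and on its outside. The joint law of $(F,F')$ is then within $C(r/R)^\beta$ of the product law. Hölder's inequality gives (1). ∎

**Lemma 6.** *We have $Z(\mathbb T)\le Ce^{|\mathbb T|\Pi(0)}$, where $C$ depends only on a bound for the aspect ratio.*

*Proof.* Let $\mathbb T'$ be the double cover obtained by doubling the shorter side. It suffices to show that $Z(\mathbb T')\ge Z(\mathbb T)^2/C$. Indeed, iterating gives $\log Z(\mathbb T)\le2^{-n}\log Z(\mathbb T_n)+\log C$. Tiling $\mathbb T_n$ by free rectangles and using Lemma 2 gives $\limsup|\mathbb T_n|^{-1}\log Z(\mathbb T_n)\le\Pi(0)$.

Fix the parity. Take two parallel circuits $\Sigma_1,\Sigma_2$ in $\mathbb T$, about half a period apart, each of which lifts to two circuits. Let $E_i=\{\Sigma_i\subset\omega^+\}$. We claim that
$$\mathbb P_{\mathbb T}(E_2\mid E_1)\le C\,\mathbb P_{\mathbb T}(E_2).\tag{2}$$

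With probability at least $1/C$, there are $\omega^+$ circuits separating $\Sigma_1$ from $\Sigma_2$ on both sides. Reveal $(\chi,\omega)$ on the annulus $\mathcal A$ bounded by the two closest to $\Sigma_1$. The law of $(\chi,\omega)$ outside $\mathcal A$ depends only on whether the revealed data force $\tau^-$ to agree on the two circuits. This changes probabilities by a factor at most $2$. So the conditional probability of $E_2$ is at least
$$\tfrac12\mathbb P_{\mathbb T}(E_2\mid\text{all edges of }\mathcal A\text{ lie in }\omega^+)\ge\tfrac12\mathbb P_{\mathbb T}(E_2\mid E_1).$$
This proves (2).

Let $E$ be $E_1$, $E_2$ or $E_1\cap E_2$. Write $Z[E]$ for its weight on $\mathbb T$ and $Z'[E]$ for the weight of its lift. Cutting along a pinned circuit gives $Z[E]=\operatorname{Tr}\mathsf M$ and $Z'[E]=\operatorname{Tr}\mathsf M^2$, where $\mathsf M=\left(\begin{smallmatrix}x&y\\y&x\end{smallmatrix}\right)$ is indexed by the heights $0,4$.

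Here $0\le y\le x$, since $(\chi,\omega)$ can force $\tau^-$ to agree but never to disagree. Thus $\frac12Z[E]^2\le Z'[E]\le Z[E]^2$. By FKG and (2),
$$Z(\mathbb T')\ge\frac{Z'[E_1]Z'[E_2]}{Z'[E_1\cap E_2]}\ge\frac14\Big(\frac{Z[E_1]Z[E_2]}{Z[E_1\cap E_2]}\Big)^2\ge\frac{Z(\mathbb T)^2}{C}.\qquad∎$$

### 2.3 Gaussian domination

Orient all diagonals, even and odd. For a real function $F$ on them, write $\nabla h(F)=\sum_eF_e\nabla_eh$.

**Lemma 7.** *We have $\mathbb E\,e^{\nabla h(F)}\le C\exp(\sum_eF_e^2/\log c)$. Here $C=1$ in the plane. On the axial $M\times L$ torus, $C$ depends only on $M/L$.*

*Proof* (after [FSS]). Up to a constant, the weight of $h$ is $\exp(-J\sum_e(\nabla_eh)^2)$, where $J=\frac14\log c>0$. Put
$$\mathsf Z_{\mathbb T}(a)=\sum_h\exp\Big(-J\sum_e(\nabla_eh-a_e)^2\Big).$$
Taking $a=F/(2J)$, we must show that $\mathsf Z_{\mathbb T}(a)\le C\,\mathsf Z_{\mathbb T}(0)$.

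Cut $\mathbb T$ into two congruent cylinders along two diagonal circles of sites, and fix $h$ on the cuts. The halves interact only through the diagonals crossing the cuts, by the positive definite kernel $e^{-J(x-y)^2}$. Cauchy–Schwarz gives
$$\mathsf Z_{\mathbb T}(a)^2\le\mathsf Z_{\mathbb T^\diamond}(a')\,\mathsf Z_{\mathbb T^\diamond}(a'').$$
Here $\mathbb T^\diamond$ is the diagonal torus formed by a half and its mirror image. The functions $a',a''$ are the reflected extensions of $a$ from the two halves, set to zero on the crossing diagonals.

If $\mathbb T$ is diagonal, then $\mathbb T^\diamond=\mathbb T$. Take a maximiser $a$ with as many zeros as possible. If some $a_e\ne0$, cut across $e$. Then $a'$ and $a''$ are maximisers, and one of them has more zeros. So $a=0$. Lemma 5 transfers the bound to the plane.

If $\mathbb T$ is axial, then $\mathbb T^\diamond$ has the same area, and its shape depends only on $M/L$. Hence $\mathsf Z_{\mathbb T}(a)\le\mathsf Z_{\mathbb T^\diamond}(0)\le C\,\mathsf Z_{\mathbb T}(0)$ by Lemmas 6 and 2. ∎

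Call a horizontal, vertical or diagonal line a *mirror*. The same factorisation shows that $\mathbb P$ is reflection positive in every mirror through sites. That is, $\mathbb E[F\,\theta F]\ge0$ for real functions $F$ of the increments on one side, where $\theta$ is the reflection. For horizontal and vertical mirrors there are no crossing terms.

As usual [GJ, §6.1], translation away from the mirror is then a self-adjoint contraction for this inner product. It commutes with the unitary translation along the mirror.

Let $h^\circ$ equal $h$ on even sites, and let it copy the right neighbour on odd sites. Then $h^\circ_\delta(\varphi)=\nabla h(F)$ for any flow $F$ on the even lattice whose divergence is the discretised $\varphi$. The infimum of $\sum F_e^2$ is the discrete Green energy $\mathcal E_\delta(\varphi)$.

Up to an additive constant, the kernel of $\mathcal E_\delta$ is $-\frac1{2\pi}\log(|x-y|\vee\delta)+O(1)$, and it tends to $G$ off the diagonal. So for every test measure and every $p<\infty$,
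$$\|h^\circ_\delta(\varphi)\|_p\le C_p\,\mathcal E_\delta(\varphi)^{1/2},\qquad\mathcal E_\delta(\varphi)\to\mathcal E(\varphi),\qquad\|h_\delta(\varphi)-h_\delta^\circ(\varphi)\|_p\to0.\tag{3}$$
The last claim follows from (1), because $h-h^\circ$ is centred, bounded and local, and $\varphi$ has no atoms.

If $\varphi$ has mass zero, support in a disc of radius $r$, and density bounded by $r^{-2}$, then
$$\|h_\delta(\varphi)\|_p\le C_p\quad\text{uniformly in }r\text{ and }\delta.\tag{4}$$
For $r\ge\delta$ this follows from the kernel estimate. For $r<\delta$ it holds because $h$ is Lipschitz.

## 3. The covariance

**Proposition 8.** *There is $D\ge0$ such that $\mathbb E\,h_\delta(\varphi)^2\to D\,\mathcal E(\varphi)$ for every test measure.*

*Proof.* By stationarity and Lemma 7, the heights on the even lattice have a spectral density $S$. For $\varphi$ of mass zero on that lattice,
$$\mathbb E\,h(\varphi)^2=\int_{|k_1|+|k_2|\le\pi}|\widehat\varphi(k)|^2S(k)\frac{dk}{(2\pi)^2},\qquad0\le S(k)\le\frac C{|k|^2}.$$
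The energy $\mathcal E_\delta$ has the same form, with a density asymptotic to $|k|^{-2}$. Frequencies away from $0$ are negligible by Parseval, since test measures have no atoms. By (3), it therefore suffices to show that $|k|^2S(k)$ converges as $k\to0$.

**One mirror.** Let $p$ and $q$ be the frequencies of the lattice translations normal and parallel to a mirror. Consider the increment between two consecutive even sites on the mirror. By the spectral theorem, its covariance with its translate by $m$ normal and $n$ parallel steps is
$$\int\lambda^{|m|}e^{iqn}\,d\nu(\lambda,q),\qquad\nu\ge0,\quad-1\le\lambda\le1.$$
For a diagonal mirror these translations generate the even lattice. For an axis we keep only those with $m+n$ even, which symmetrises $\nu$ under $(\lambda,q)\mapsto(-\lambda,q+\pi)$.

Take Fourier transforms and put $X=\sin^2(p/2)$. There is no mass at $\lambda=\pm1$, since the spectral measure has a density. So for almost every $q$, the function $S$ is a positive mixture of the functions
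$$\frac1{(1+\lambda)^2X+(1-\lambda)^2(1-X)},\qquad-1<\lambda<1.$$
This has two consequences.

* (a) $XS$ is nondecreasing and $(1-X)S$ is nonincreasing in $X$.
* (b) $1/S\in(0,\infty]$ is concave in $X$, since a harmonic mean of positive affine functions is concave.

**Compactness.** By (a), $|\partial_pS|\le CS/|p|$ near the origin. At each $k\neq0$, at least two of the four normal frequencies are comparable to $|k|$. Hence $|\nabla S|\le C|k|^{-3}$ near the origin.

We take the continuous version of $S$ there, for which (a) and (b) hold for every $q$. By (a) with $q=0$, the function $|k|^2S(k)$ has a limit $D$ along the axes and a limit $D'$ along the diagonals. By Arzelà–Ascoli, it remains to show that every subsequential limit $S_0(k)$ of $\delta^2S(\delta k)$ equals $D/|k|^2$.

**Four mirrors.** Put $g(X,Y)=1/S_0(\sqrt X,\sqrt Y)$. By (b), $g$ is concave in each variable on $[0,\infty)$. Being positive, it is also nondecreasing in each. Moreover $g(X,0)=X/D$ and $g(0,Y)=Y/D$. For $0<\vartheta<1$,
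$$g(X,Y)\ge(1-\vartheta)\,g(0,Y)+\vartheta\,g(X/\vartheta,Y)\ge\frac{(1-\vartheta)Y+X}D .$$
Letting $\vartheta\to0$ gives $S_0\le D/|k|^2$. This settles the case $D=0$, and it shows that $D'\le D$. The same argument in diagonal coordinates gives $D\le D'$.

Thus $X\mapsto g(X,Y)-(X+Y)/D$ is concave and nonnegative, and it vanishes at the interior point $X=Y$. It therefore vanishes identically. ∎

## 4. The limit is Gaussian

By (3), along subsequences $h_\delta$ converges with all moments to a random linear functional $\Gamma$ on smooth test measures. This functional has variance $D\mathcal E$ and satisfies $\|\Gamma(\varphi)\|_p\le C_p\mathcal E(\varphi)^{1/2}$. It is symmetric, translation invariant and reflection positive in every mirror. It also satisfies (1).

### Step 1: harmonicity

We show that
$$\mathbb E\Big[\Gamma(\Delta\psi)\prod_{j=2}^k\Gamma(\varphi_j)\Big]=0\tag{5}$$
whenever $\psi$ is smooth and supported in a closed disc disjoint from the supports of the $\varphi_j$.

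Call $(z_1,\dots,z_k)$ *null* if (5) holds whenever $\psi,\varphi_2,\dots,\varphi_k$ are supported close enough to $z_1,\dots,z_k$ respectively. It suffices to show that every configuration with $z_1\notin\{z_2,\dots,z_k\}$ is null. Indeed, each $\varphi_j$ is the divergence of a smooth field compactly supported off the disc, so we may use partitions of unity. There are two rules.

*Separation.* If a mirror separates $z_1$ from the other points, the configuration is null. This follows from Cauchy–Schwarz for the reflection inner product, because
$$\mathbb E[\Gamma(\Delta\psi)\Gamma(\Delta\theta\psi)]=D\int\nabla\psi\cdot\nabla\theta\psi=0 .$$

*Sliding.* Take a mirror avoiding all the points, and move those on one side a distance $\lambda$ away from it. If the new configuration is null, so is the old one. Indeed, the left side of (5) is a matrix element of a self-adjoint contraction semigroup in $\lambda$. It is analytic for $\lambda>0$, continuous at $0$, and zero on an interval.

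Now take $z_1=0$ and perform the following slides, each by a large distance.

1. Move the points with $x+y>0$ along $(1,1)$, and those with $x+y<0$ along $(-1,-1)$. Only $z_1$ remains on the vertical axis.
2. Move the points with $x>0$ to the right, and those with $x<0$ to the left. They now lie in the cones $x>|y|$ and $-x>|y|$.
3. Move the first group along $(1,1)$ and the second along $(-1,1)$.

All points other than $z_1$ now lie in the upper half-plane, so the configuration is null. This proves (5).

### Step 2: Wick's formula

Let $\eta_{z,r}$ be a fixed smooth radial probability density, rescaled to the disc of radius $r$ about $z$. Define
$$\Psi_k=\mathbb E\prod_{j=1}^k\Gamma(\eta_{u_j'}-\eta_{u_j}),$$
with any radii for which discs of different pairs are disjoint. The difference of two concentric bumps is $\Delta\psi$, with $\psi$ supported in the larger disc. By (5), $\Psi_k$ does not depend on the radii, and it is harmonic in $z=u_1$ away from the other pairs.

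We show by induction that $\Psi_k$ equals the Wick sum of the theorem with $D$ in place of $\sigma^2$. We may assume that $k$ is even and that $u_j\ne u_j'$ for $j\ge2$.

Let $z\to u_j$; the case $z\to u_j'$ is symmetric. Put $\ell=-\log|z-u_j|$. Use radius $|z-u_j|/3$ at these two points, and fixed radii elsewhere. Fix a small $r$ and set
$$A=\Gamma(\eta_{u_j,r}-\eta_z),\qquad A'=\Gamma(\eta_{u_j,r}-\eta_{u_j}).$$
These variables have $L^p$ norms at most $C_p\sqrt\ell$, and they differ from factors $1$ and $j$ by $O_r(1)$. Also $\mathbb E[AA']=\frac D{2\pi}\ell+O_r(1)$. By (1), the covariance of $AA'$ with the product of the remaining factors is at most $Cr^\beta\ell$. Since $r$ is arbitrary,
$$\Psi_k=\tfrac D{2\pi}\,\ell\,\Psi_{k-2}+o(\ell).$$

By induction the Wick sum has the same asymptotics, so the singularities of the difference are removable. The difference is $O(\sqrt{\log|z|})$ at infinity and vanishes at $z=u_1'$. By Liouville's theorem it is zero.

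### Step 3: test measures

Let $\varphi_j$ be smooth, and normalise $\varphi_j^\pm$ to be probability measures. Then
$$\Gamma(\varphi_j*\eta_{0,\varepsilon})=\iint\Gamma(\eta_{u',\varepsilon}-\eta_{u,\varepsilon})\,d\varphi_j^+(u')\,d\varphi_j^-(u).$$
By Step 2, the mixed moments of these integrands are those of $\sqrt D\,\mathrm{GFF}$, unless two points from different pairs lie within $2\varepsilon$. The exceptional set has measure $O(\varepsilon^2)$, and on it the moments are $O(|\log\varepsilon|^{k})$.

Letting $\varepsilon\to0$ shows that $\Gamma=\sqrt D\,\mathrm{GFF}$, so no subsequence is needed. For a general test measure, $\mathcal E(\varphi-\varphi*\eta_{0,\varepsilon})\to0$. Proposition 8 then gives part 2 of the theorem, with $D$ for $\sigma^2$.

### Step 4: point values

Fix a compact set of tuples and a small $\varepsilon$. Replace every $h_\delta(u)$ in part 1 by $h_\delta(\eta_{u,\varepsilon})$. The resulting moment tends to $\Psi_k$. The convergence is uniform, because (4) makes these moments equicontinuous in the points.

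To bound the error, telescope
$$h_\delta(u)-h_\delta(\eta_{u,\varepsilon})=\sum_r\xi_{u,r}$$
over the scales $r=2^{-i}\varepsilon>\delta/2$. Here $\xi_{u,r}=h_\delta(\eta_{u,r/2}-\eta_{u,r})$, with $\eta_{u,r/2}$ replaced by the point mass at the last scale. Each $\xi_{u,r}$ is centred, is bounded in every $L^p$, and depends on the increments within distance $Cr$ of $u$.

Expand the product. In a term whose smallest scale is $r$, apply (1) to a variable at that scale. The other factors belong to other pairs, so the term is at most $Cr^\beta|\log\varepsilon|^k$. There are at most $C(1+\log(\varepsilon/r))^k$ such terms.

The total error is $O(\varepsilon^\beta|\log\varepsilon|^k)$, uniformly in $\delta<\varepsilon$. This proves part 1, with $D$ for $\sigma^2$.

### Step 5: tightness

Estimate (4) bounds all moments of all wavelet coefficients of $h_\delta-h_\delta(\eta_{0,1})$, locally uniformly. By the criterion of [FM], this field is tight in $\mathcal C^{\alpha'}_{\rm loc}$ for every $\alpha'<0$. For $\alpha'>\alpha$, that space restricts continuously to each space in part 3. This proves part 3, with $D$ for $\sigma^2$.

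As noted in [OA1], the Hölder seminorm printed in [DKLM] tests large scales instead of small ones. That version also follows. For a field $F$, the printed seminorm is at most $C\sup_{j\ge0}2^{\alpha j}\|F(2^j\cdot)\|_{\mathcal C^\alpha(B_3)}$, modulo constants. Since $h_\delta(2^j\cdot)=h_{\delta/2^j}$ and (4) is uniform in the mesh, the terms with large $j$ are uniformly small in probability.

## 5. The inequality $D\ge\sigma^2$

Work on the $L\times L$ torus, with $L=Nn$ and $N,n$ even. For $0\le j<N$ put
$$X_j=\frac1{\sqrt{nL}}\sum_{y}\big(h((j+1)n,y)-h(jn,y)\big),\qquad W=\frac1N\sum_jX_j^2 .$$
Here the differences mean sums of horizontal increments.

Fix $A>0$ and let $t=A/L$. The matrix $\mathsf K=\frac12(T_{L,t}^n+T_{L,-t}^n)$ is the symmetric part of $T_{L,t}^n$. Testing it on a Perron vector of $T_{L,t}$ shows that its top eigenvalue is at least $(\operatorname{spr}T_{L,t})^n$. By Lemmas 2 and 6,
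$$e^{L^2\Pi(t)}\le\operatorname{Tr}\mathsf K^N=Z_{L,L}(0)\,\mathbb E_{\mathbb T}\prod_j\cosh\frac{AX_j}{\sqrt N}\le C\,e^{L^2\Pi(0)}\,\mathbb E_{\mathbb T}\,e^{A^2W/2},\tag{6}$$
where $C$ does not depend on $A$ or $N$.

Two horizontal steps can be replaced by two diagonal steps. Thus $X_j=\nabla h(F_j)$ for orthonormal $F_j$, and Lemma 7 gives $\mathbb E_{\mathbb T}e^{\sum a_jX_j}\le Ce^{C|a|^2}$. Integrating over Gaussian $a$ gives
$$\mathbb E_{\mathbb T}e^{A^2W}\le C(1-CA^2/N)^{-N/2}.$$
So $e^{A^2W/2}$ is uniformly integrable as $N\to\infty$.

**Lemma 9.** *For each $\varepsilon>0$ there is a sequence with $N,L\to\infty$ along which $\mathbb P_{\mathbb T}(W>D+\varepsilon)\to0$.*

Given this lemma, (6) and Lemma 1 yield $\sigma^2A^2/2\le\log C+(D+\varepsilon)A^2/2$. Letting $A\to\infty$ and $\varepsilon\to0$ gives $\sigma^2\le D$.

*Proof of Lemma 9.* Introduce an integer $K\le N$. We let $L\to\infty$ through multiples of $8NK^2$, then $N\to\infty$, and then $K\to\infty$.

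Divide the rows into $K$ equal blocks, and delete the last $4m=L/K^2$ rows of each. Let $Y_{ij}/\sqrt K$ be the contribution of the $i$-th trimmed block to $X_j$. By Lemma 7, the $Y_{ij}$ are bounded in every $L^p$, and the deleted rows contribute $O(K^{-1/2})$ to $X_j$ in $L^2$. So we may replace $W$ by
$$\frac1{KN}\sum_{i,j}Y_{ij}^2+\frac1K\sum_{i\ne i'}W_{ii'},\qquad W_{ii'}=\frac1N\sum_jY_{ij}Y_{i'j}.$$

**Diagonal terms.** Each $Y_{ij}$ depends on a box of side $L/K$. All but a fraction $O(1/K)$ of the pairs of boxes are at distance at least $L/\sqrt K$. By Lemma 5, the first sum has variance $O(K^{-\beta})$. Its mean is within $O(K^{-\beta})$ of the plane expectation $\mathbb EY_{00}^2$.

In the plane, $Y_{00}=h_{1/L}(\varphi)$. Here $\varphi$ is the divergence of a horizontal field of size $\sqrt{KN}$ on a rectangle of area at most $1/(KN)$, so $\mathcal E(\varphi)\le1$. Proposition 8 gives $\lim_L\mathbb EY_{00}^2\le D$.

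**Cross terms.** It remains to show that $\mathbb E_{\mathbb T}W_{ii'}^2\le C_K/N$.

Let $V$ be $V_{L,0}$ normalised to have top eigenvalue $1$, with orthonormal eigenvectors $v$ and eigenvalues $\lambda_v$. By Lemmas 2 and 6, $1\le\operatorname{Tr}V^{L'}\le C$ for even $L'$, with $C$ depending only on $L'/L$.

Enlarge each trimmed block by $m$ rows on both sides, obtaining a slab of height $H=L/K-2m$. For a function $F$ of the rows of the block, let $\widehat F$ be the matrix $V^H$ with $F$ inserted. Gluing the slab to its mirror image gives
$$\|\widehat F\|^2\le\operatorname{Tr}\widehat F\widehat F^{\mathsf T}=\operatorname{Tr}(V^{2H})\,\mathbb E_{L\times2H}[F\,\theta F]\le C_K\,\mathbb E_{L\times2H}[F^2].$$

Take $F=(\sum_ja_jY_{ij})(\sum_ja'_jY_{ij})$ with unit vectors $a,a'$. By Lemma 7, $\|\widehat F\|\le C_K$. So for any two eigenvectors $v,w$, the $N\times N$ matrix
$$\mathsf M^i_{vw}=\big(\langle v,\widehat{Y_{ij}Y_{ij'}}\,w\rangle\big)_{j,j'}$$
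has operator norm at most $C_K$. Its Hilbert–Schmidt norm is therefore at most $C_K\sqrt N$.

Slabs $i$ and $i'$ are at least $2m$ rows apart on both sides. Expanding the trace in eigenvectors gives
$$\mathbb E_{\mathbb T}W_{ii'}^2\le\frac1{N^2}\sum_{v,w}\lambda_v^{2m}\lambda_w^{2m}\,\|\mathsf M^i_{vw}\|_{\rm HS}\|\mathsf M^{i'}_{wv}\|_{\rm HS}\le\frac{C_K}N(\operatorname{Tr}V^{2m})^2\le\frac{C_K}N.\qquad∎$$

## 6. The inequality $D\le\sigma^2$

Assume $D>0$. We use the Gaussian limit to produce many parallel level lines, and then orient them to create a slope.

Let $1/\varepsilon$ be a large integer, and let $A$ be an integer that is large given $\varepsilon$. We draw the model on $\delta\mathbb Z^2$, with $1/\delta$ a large multiple of $2A^3/\varepsilon$. Put
$$I=\{0\}\times[-\tfrac1\varepsilon,\tfrac1\varepsilon],\qquad Q=(-1,1)\times(-\tfrac1\varepsilon-1,\tfrac1\varepsilon+1),\qquad k=\lfloor(1-2\varepsilon)A/2\rfloor .$$

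Under $\mathbb P^+_\Omega$, put $U_0=\Omega$. Let $U_{j+1}$ be the union of the domains in $U_j$ whose boundary is open and has the colour opposite to that of $\partial U_j$. Call the maximal such domains the *pieces* of $U_{j+1}$. We record three facts.

* The pieces have disjoint interiors and lie in $\operatorname{int}U_j$. Removing their interiors from the plane, or from a piece of $U_j$, leaves a connected set.
* By (I), heights in a piece of $U_j$ but outside $\operatorname{int}U_{j+1}$ are within $2$ of the boundary height of that piece.
* Given $U_0,\dots,U_j$, declare all edges outside $\operatorname{int}U_j$ open, with the colour of $\partial U_j$. The law of this *completed configuration* is that of $(\chi,\omega)$ on a large torus, conditioned on those edges being open with that colour.

Let $\Omega_0\supset\dots\supset\Omega_d$ be the pieces whose interiors contain $I$, and let $b_0,\dots,b_d$ be their boundary heights. By (R), the steps $b_{j+1}-b_j=\pm2$ are independent and fair given $(\chi,\omega)$.

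**Lemma 10.** *For $\delta$ small, every domain $\Omega\supset Q$ satisfies*
$$\mathbb P^+_\Omega(d>k)\ge p:=\exp\Big(-(1+C\varepsilon)\frac{2A^2}{\varepsilon D}\Big).$$

*Proof.* **Reduction to a large domain.** The probability $\mathbb P_\Omega^+(d\ge j)$ increases with $\Omega$. This follows by induction on $j$, conditioning on $\Omega_1$. Indeed, $\Omega_1$ is increasing in $\omega^-$, so it is stochastically increasing in $\Omega$ by Lemma 3.

It therefore suffices to find, in one very large $\Omega$ and with probability at least $p$, a family of $k+3$ nested circuits of alternating colours in $Q$ around $I$. Conditioning on the outermost $\omega^+$ circuit in $Q$ around $I$ then proves the lemma. Let $j_0$ be the last index with $\Omega_{j_0}\not\subset Q$. We bound $d-j_0$ from below.

**Good cells.** Put $r=A^{-3}$ and $n=\lfloor\varepsilon/(100r)\rfloor$. A *cell* is a box $q=B(x,r)$ with $x\in r\mathbb Z^2$ within distance $1$ of $Q$. Cells are *separated* if the boxes $B(x,5r)$ are disjoint.

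Let $\tau(q)$ be the first $j$ with $q\not\subset\operatorname{int}U_j$. Call $q$ *good* if all pieces of $U_{\tau(q)+m}$ meeting $q$ lie in $B(x,3r)$. The integer $m$ is chosen below.

Let $j\ge\tau(q)$. Suppose the completed configuration at generation $j$ has a circuit around $q$ in $B(x,3r)$, with the colour of $\partial U_j$. This circuit meets the connected complement of $\operatorname{int}U_j$. So a piece of $U_{j+1}$ can neither cross it nor contain it, and every such piece meeting $q$ lies inside it.

Thus a bad cell lacks such a circuit in each of the $m$ generations starting from $\tau(q)$. By Lemmas 3 and 4, given the past, any $i$ separated cells all lack it with probability at most $(1-p_0)^i$. Multiplying over generations, $n$ given separated cells are all bad with probability at most $(1-p_0)^{mn}$.

There are at most $A^7$ cells. Take $m=\lceil C\log A\rceil$ with $C$ large. Then, except with probability $2^{-n}$, any $2n$ separated cells include $n$ good ones.

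**Cell averages.** The set $C_j=\Omega_j\setminus\operatorname{int}U_{j+1}$ is connected and has diameter at least $1$. If a good cell $q$ meets $C_j$, then $\tau(q)-1\le j<\tau(q)+m$ and $q\subset\Omega_{\tau(q)-1}$. So the average $h(q)$ of $h_\delta$ over $q$ satisfies
$$|h(q)-b_j-Y_q|\le4m+2 .$$
Here $Y_q$ is the contribution of the pieces of $U_{\tau(q)+m}$, with heights measured from their boundary heights. By (R), the signs of the $Y_q$ for separated good cells can be flipped independently, given $(\chi,\omega)$.

The set $C_d$ meets $I$, and $C_{j_0}$ meets $\partial Q$. So they meet $2n$ separated cells lying within distance $\varepsilon$ of $I$ and of $\partial Q$ respectively. Except with probability $3\cdot2^{-n}$, we find among these a good cell $q$ near $I$ with $Y_q\le0$, and a good cell $q'$ near $\partial Q$ with $Y_{q'}\ge0$. For these cells,
$$h(q)-h(q')\le2(d-j_0)+8m+4.\tag{7}$$

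**The Gaussian estimate.** Let $\mathcal G$ be the event that $h(q)-h(q')>(1-\varepsilon)A$ for all cells $q$ and $q'$ lying within distance $\varepsilon$ of $I$ and of $\partial Q$ respectively.

Choose a smooth $g$ that equals $1$ within distance $\varepsilon$ of $I$, equals $0$ within distance $\varepsilon$ of $Q^c$, and satisfies $\int|\nabla g|^2\le(1+C\varepsilon)4/\varepsilon$.

For $\sqrt D\,\mathrm{GFF}$, the differences of cell averages have variance $O(\log A)$, and there are polynomially many of them. So with probability at least $\frac34$ they all lie in $(-\varepsilon A,\varepsilon A)$. Shift this symmetric event by $Ag$ and apply the Cameron–Martin formula. By §4 and Lemma 5, for $\delta$ small and then $\Omega$ large,
$$\mathbb P^+_\Omega(\mathcal G)\ge\tfrac12\exp\Big(-\frac{A^2}{2D}\int|\nabla g|^2\Big).$$
Since $n$ has order $\varepsilon A^3$, the error $3\cdot2^{-n}$ is negligible in comparison. On $\mathcal G$, inequality (7) gives $d-j_0\ge k+3$. ∎

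### Long circuits

By Lemma 10 and the fair signs, with probability at least $2^{-k-1}p$ some circuit of edges around $I$ has $h\ge2k+2$. This event is increasing in $h$. Heights under $\mathbb P^+_\Omega$ are positively associated, because the weight $\exp(-J\sum(\nabla h)^2)$ satisfies the FKG lattice condition.

Let $I_\ell$ be the union of $\ell$ translates of $I$ placed end to end, and let $Q_\ell$ be the union of the corresponding translates of $Q$. Apply FKG to the $\ell$ translated events, and then apply (I) to the outer boundary of the union of the circuits.

For $\Omega\supset Q_\ell$, we find that with probability at least $(2^{-k-1}p)^\ell$ the segment $I_\ell$ is surrounded by nested open circuits of heights $2,4,\dots,2k$.

### Creating a slope

Place $\ell'$ copies of $Q_\ell$ side by side, with period $2+2\varepsilon$, in an axial torus just large enough to contain their $\varepsilon$-neighbourhoods. With probability at least $e^{-C_\varepsilon\ell\ell'}$, each copy is surrounded by an $\omega^+$ circuit in its neighbourhood. Given the outermost such circuits, their interiors are independent.

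Consider the rectangle spanning the width of the torus and the height of the segments. In lattice units its sides are
$$M=(2+2\varepsilon)\ell'/\delta,\qquad L=2\ell/(\varepsilon\delta).$$
Let $E$ be the event that it has $\nu=(2k-2)\ell'$ open top-to-bottom crossings of alternating colours. We have shown that
$$\mathbb P_{\mathbb T}(E)\ge\big(e^{-C_\varepsilon}2^{-k-1}p\big)^{\ell\ell'}.$$
The rest of the torus contains $O(M/\delta+L)$ unit squares. By Lemma 2, the weight of $E$ on the free rectangle is at least $e^{ML\Pi(0)-C(M/\delta+L)}\,\mathbb P_{\mathbb T}(E)$.

On the free rectangle, reflecting $h$ on one side of an open crossing preserves the weight and $(\chi,\omega)$. The $\nu$ crossings divide the sum of all horizontal increments into $\nu+1$ terms, whose signs can therefore be flipped independently. Each of the $\nu-1$ inner terms has absolute value at least $2L$. Hence, for $t>0$,
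$$Z^{\rm free}_{M,L}(t)\ge2^{-\nu-1}\,e^{2t(\nu-1)L}\,e^{ML\Pi(0)-C(M/\delta+L)}\,\mathbb P_{\mathbb T}(E).$$

Take logarithms, divide by $ML$, and let $\ell'\to\infty$ and then $\ell\to\infty$. Since $A$ is large given $\varepsilon$, Lemma 2 yields
$$\Pi(t)-\Pi(0)\ge(1-C\varepsilon)\,t\,\delta A-(1+C\varepsilon)\frac{\delta^2A^2}{2D}.$$
With $t=\delta A/D$, the right side is at least $(1-C\varepsilon)Dt^2/2$. Let $\delta\to0$ and then $\varepsilon\to0$. Lemma 1 gives $\sigma^2\ge D$.

Together with §5, this shows that $D=\sigma^2$ and completes the proof of the theorem. ∎
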